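\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\frakQ}{\mathfrak{Q}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ma}{M}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\codiff}{codiff}
\DeclareMathOperator{\nrd}{nrd}
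\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\opchar}{char}

\begin{document}

\title{An elementary proof that Bass quaternion orders are basic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari, Smertnig, and Voight proved that a quaternion order over a discrete valuation ring, or over a Dedekind domain in a number field, is Bass exactly when it contains an integrally closed quadratic order. We give a short algebraic proof. The local argument has no case distinctions, and the global argument rests on the Chinese remainder theorem and the finiteness of class groups. The proof works over every global field, so it also settles the remaining case of definite orders over function fields.
\end{abstract}

\maketitle

\section{Introduction}

A quaternion order can be studied from above, through the orders that contain it, or from below, through its quadratic suborders. A theorem of Chari--Smertnig--Voight \cite{CSV} connects the two points of view. Its statement is algebraic, but its proof over number fields draws on class field theory, strong approximation, and subconvexity for automorphic $L$-functions. In this article, we give a proof that needs none of these.

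\subsection*{Setup}

Throughout, $R$ is a Dedekind domain with fraction field $F \neq R$, and $\calO$ is an $R$-order in a quaternion $F$-algebra $B$. The reduced trace identifies $\Hom_R(\calO,R)$ with the \defi{codifferent}
\[ \codiff(\calO) := \{\xi \in B : \trd(\xi\calO) \subseteq R\}. \]
The order $\calO$ is called \defi{Gorenstein} when this $\calO$-bimodule is invertible, and \defi{Bass} when all $R$-orders of $B$ containing $\calO$ are Gorenstein. It is called \defi{basic} when it has a quadratic $R$-subalgebra $S$ that is integrally closed in $FS$.

\subsection*{Results}

We begin with the local statement \cite[Theorem 1.1]{CSV}.

\begin{theorem} \label{thm:local}
Over any discrete valuation ring, the Bass quaternion orders are exactly the basic ones.
\end{theorem}

Brzezinski \cite[Proposition 1.11]{Brz90} obtained this from a classification of Bass orders, under extra hypotheses on $R$. The general case has two proofs in \cite{CSV}. Both first reduce to residually ramified orders; one continues with normal forms for ternary quadratic forms, the other with the radical and its idealizer.

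We show directly that an order which is not basic lies in $R+\p\Lambda$ for some order $\Lambda$, where $\p$ is the maximal ideal. This builds on the description of such an order as $R+\p I$ with $I$ a lattice of integral elements \cite[Lemma 3.3]{CSV}, which goes back to Eichler; the point we add is that $I$ generates an order. The closest approach is that of Arenas-Carmona over local fields. He detects superorders $R+\p\Lambda$ by means of the Bruhat--Tits tree when $B$ is split \cite[Theorem 1.2]{AC25}, and by means of the unique maximal order when $B$ is a division algebra \cite[Lemma 3.1 and the proof of Lemma 3.2]{AC26}.

The global statement is as follows.

\begin{theorem} \label{thm:global}
Suppose that $F$ is a global field.
\begin{enumerate}[\upshape(a)]
\item The order $\calO$ is basic if and only if each of its localizations $\calO_{(\p)}$ is basic.
\item The order $\calO$ is basic if and only if it is Bass.
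\end{enumerate}
\end{theorem}

For number fields this is \cite[Theorem 1.2]{CSV}. The proof there treats indefinite algebras by strong approximation and selectivity, treats definite algebras by the theorem of Blomer--Harcos \cite{BH} on representations by ternary forms, and then passes to general $R$ by localization. Function fields are covered in \cite[Theorem 7.5]{CSV} with one exception, which Theorem~\ref{thm:global} removes: the case where $R$ is the ring of $T$-integers for a finite set $T$ of places, all ramified in $B$.

Our starting point is Eichler's proof for $R=\mathbb Z$ \cite[Satz 8]{Eichler}, as summarized in \cite[\S 1]{CSV}: he restricts the discriminant to a binary form and uses that this form represents primes. We keep the binary form but ask only for values that are squarefree away from finitely many primes, and these come from the pigeonhole principle. We factor one suitably chosen value and exchange its prime factors for distinct primes in the same ray classes. The argument is the same for definite and indefinite algebras, and for all $R$. It also recovers the fact that a basic order contains infinitely many integrally closed free quadratic orders up to isomorphism (Corollary~\ref{cor:infinite}).

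No result of \cite{CSV} is assumed below. We do not revisit the further local characterizations of Bass orders collected in \cite[Corollary 1.3]{CSV}.

\subsection*{Outline}

Section~\ref{sec:background} fixes notation and gives a test for integral closedness. Theorem~\ref{thm:local} is proved in section~\ref{sec:local}. Section~\ref{sec:binary} concerns values of binary forms, and section~\ref{sec:global} deduces Theorem~\ref{thm:global}.

\section{Background} \label{sec:background}

In this section, we collect the few facts about orders that we need; a general reference is Voight \cite{Voight}.

\subsection*{Quaternion orders}

By a prime we mean a maximal ideal. For a prime $\p$ of $R$, the subscript $(\p)$ denotes localization, the subscript $\p$ denotes completion, and $\pi$ is a uniformizer. Invertibility can be checked locally, and each superorder of $\calO_{(\p)}$ is the localization of a superorder of $\calO$. Hence $\calO$ is Bass if and only if every $\calO_{(\p)}$ is Bass.

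For $\alpha,\beta \in B$ we have
\begin{equation} \label{eqn:norm}
\nrd(\alpha+\beta)=\nrd(\alpha)+\nrd(\beta)+\trd(\alpha\overline{\beta}),
\end{equation}
as well as the quadratic equation and its polarization:
\begin{equation} \label{eqn:relations}
\alpha^2=\trd(\alpha)\alpha-\nrd(\alpha), \qquad
\alpha\beta+\beta\alpha=\trd(\beta)\alpha+\trd(\alpha)\beta-\trd(\alpha\overline{\beta}).
\end{equation}
An element $\alpha$ is integral over $R$ if and only if $\trd(\alpha),\nrd(\alpha) \in R$. Its \defi{discriminant} is
\[ \disc(\alpha) := \trd(\alpha)^2-4\nrd(\alpha). \]

\subsection*{Integrally closed quadratic orders}

We use the usual test for maximality of a quadratic order, as in \cite[Lemma 3.2]{CSV}.

\begin{dfn}
An element $\alpha \in \calO_{(\p)}$ is \defi{$\p$-maximal} if it cannot be written as $\alpha=r+\pi\beta$ with $r \in R_{(\p)}$ and with $\beta \in B$ integral over $R_{(\p)}$.
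\end{dfn}

\begin{lemma} \label{lem:test}
Let $\alpha \in \calO_{(\p)}$.
\begin{enumerate}[\upshape(a)]
\item The element $\alpha$ is $\p$-maximal if and only if $\alpha \notin F$ and $R_{(\p)}[\alpha]$ is integrally closed in $F[\alpha]$.
\item Whether $\alpha$ is $\p$-maximal depends only on $\alpha$ modulo $\p^2\calO_{(\p)}$.
\item If $\p^2 \nmid \disc(\alpha)$, or if $\nrd(\alpha)$ is a uniformizer at $\p$, then $\alpha$ is $\p$-maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $R=R_{(\p)}$. For (a), scalars are not $\p$-maximal, so let $\alpha \notin F$. If $\alpha=r+\pi\beta$ with $\beta$ integral, then $\beta$ lies in $F[\alpha]$ but not in $R[\alpha]$. Conversely, if $R[\alpha]$ is not integrally closed, there is an integral element $\beta=(x+y\alpha)/\pi$ with $x,y \in R$ not both in $\p$. If $y \in \p$, then $x/\pi$ is integral and $x \in \p$ too. So $y$ is a unit, and $\alpha=-x/y+\pi(\beta/y)$.

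For (b), note that $(\alpha-r)/\pi$ is integral if and only if $\pi \mid \trd(\alpha-r)$ and $\pi^2 \mid \nrd(\alpha-r)$.

For (c), suppose $\alpha=r+\pi\beta$ with $\beta$ integral. Then $\disc(\alpha)=\pi^2\disc(\beta)$. Moreover $\nrd(\alpha) \equiv r^2 \pmod{\p}$, so
\begin{equation} \label{eqn:divide}
\pi \mid \nrd(\alpha) \ \Longrightarrow\ \pi \mid r \ \Longrightarrow\ \alpha/\pi \text{ is integral}.
\end{equation}
In particular, $\nrd(\alpha)$ is not a uniformizer.
\end{proof}

Every quadratic $R_{(\p)}$-order has a basis $1,\alpha$. So $\calO_{(\p)}$ is basic if and only if it contains a $\p$-maximal element, and by (b) this element may be taken in $\calO$. If $\alpha \in \calO$ is $\p$-maximal for all $\p$, then $R[\alpha]$ is an integrally closed quadratic order, and $\calO$ is basic.

\section{Basic orders over discrete valuation rings} \label{sec:local}

In this section, $R$ is a discrete valuation ring with maximal ideal $\p=\pi R$. The main step towards Theorem~\ref{thm:local} is the following.

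\begin{prop} \label{prop:superorder}
If $\calO$ is not basic, then $\calO \subseteq R+\pi\Lambda$ for some $R$-order $\Lambda \subseteq B$.
\end{prop}

\begin{proof}
No element of $\calO$ is $\p$-maximal, so \eqref{eqn:divide} holds for all $\alpha \in \calO$. Take a basis $1,\alpha_1,\alpha_2,\alpha_3$ of $\calO$. After subtracting scalars, we have $\alpha_i=\pi\beta_i$ with $\beta_i$ integral.

Applying \eqref{eqn:divide} to $\alpha_i\overline{\alpha_j}$ gives $\pi \mid \trd(\alpha_i\overline{\alpha_j})$, so $\pi \mid \nrd(\alpha_i+\alpha_j)$ by \eqref{eqn:norm}. Applying \eqref{eqn:divide} to $\alpha_i+\alpha_j$ now shows that $\beta_i+\beta_j$ is integral, so $\trd(\beta_i\overline{\beta_j}) \in R$ by \eqref{eqn:norm} again. Thus \eqref{eqn:relations} gives
\[ \beta_i^2 \in R+R\beta_i, \qquad \beta_i\beta_j+\beta_j\beta_i \in R+R\beta_i+R\beta_j. \]
As in a Clifford algebra, these relations let us sort any word in the $\beta_i$ and remove repeated letters, at the cost of shorter words. So the $R$-algebra $\Lambda$ generated by $\beta_1,\beta_2,\beta_3$ is spanned by the eight products $\beta_1^{e_1}\beta_2^{e_2}\beta_3^{e_3}$ with $e_i \in \{0,1\}$. It is therefore an order, and $\calO \subseteq R+\pi\Lambda$.
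\end{proof}

The next two lemmas are known consequences of the theory of the Gorenstein closure (Brzezinski \cite{Brz83}; see \cite[Proposition 24.2.15]{Voight}). For completeness, we read each one off a Gram matrix.

\begin{lemma} \label{lem:notgor}
For any $R$-order $\Lambda \subseteq B$, the order $\calO' := R+\pi\Lambda$ is not Gorenstein.
\end{lemma}

\begin{proof}
The ideal $J := \pi\Lambda$ satisfies $\calO'/J \simeq R/\p$ and $J^2 \subseteq \pi\calO'$, so $\calO'$ is a local ring. Suppose $\codiff(\calO')$ is invertible. Then it is a projective left $\calO'$-module, hence free, and so equals $\calO'\xi$ for some $\xi$. This says that $(x,y) \mapsto \trd(xy\xi)$ is a perfect pairing on $\calO'$. But $\calO'$ has a basis consisting of $1$ and three elements of $J$. Since $J^2 \subseteq \pi\calO'$, the $4 \times 4$ Gram matrix in this basis has a $3 \times 3$ block of zeros modulo $\p$. Its determinant is then not a unit, a contradiction.
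\end{proof}

\begin{lemma} \label{lem:gor}
If $\calO$ is basic, then $\calO$ is Gorenstein.
\end{lemma}

\begin{proof}
Let $\alpha \in \calO$ be $\p$-maximal, with reduced characteristic polynomial $f$. Then $\calO \cap F[\alpha]=R[\alpha]$, so $\calO/R[\alpha]$ is free of rank $2$. Left multiplication by $\alpha$ has characteristic polynomial $f^2$ on $B$ and $f$ on $F[\alpha]$, hence $f$ on $\calO/R[\alpha]$. If it acted on this quotient as a scalar $r$ modulo $\p$, we would get $\pi \mid \trd(\alpha-r)$ and $\pi^2 \mid \nrd(\alpha-r)$, against $\p$-maximality. So modulo $\p$ some nonzero vector of the quotient is not an eigenvector. Lifting it to $\gamma \in \calO$, we obtain a basis $1,\alpha,\gamma,\alpha\gamma$ of $\calO$.

Let $\lambda \colon \calO \to R$ be the coefficient of $\alpha\gamma$. By \eqref{eqn:relations}, the pairing $(x,y) \mapsto \lambda(xy)$ has Gram matrix
\[ \begin{pmatrix} 0&0&0&1 \\ 0&0&1&* \\ 0&-1&*&* \\ 1&*&*&* \end{pmatrix}, \]
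so it is perfect. Write $\lambda(x)=\trd(x\xi)$ with $\xi \in B$. Perfectness in each variable gives $\codiff(\calO)=\calO\xi=\xi\calO$. Hence $\xi \in B^\times$, and the codifferent has the inverse $\xi^{-1}\calO=\calO\xi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:local}}]
If $\calO$ is basic, then so are its superorders, and they are Gorenstein by Lemma~\ref{lem:gor}. If $\calO$ is not basic, then Proposition~\ref{prop:superorder} and Lemma~\ref{lem:notgor} provide a superorder that is not Gorenstein.
\end{proof}

\section{Squarefree values of binary quadratic forms} \label{sec:binary}

From now on, $F$ is a global field. In this section, we prove the one arithmetic statement needed for Theorem~\ref{thm:global}.

\subsection*{Setup}

Let $K$ be a separable quadratic field extension of $F$, and let $A$ be the integral closure of $R$ in $K$. The class group $\Cl A$ is finite. Indeed, $A$ is an overring of the ring of integers of $K$, or of the ring of functions in $K$ regular away from one place. That ring has finite class group \cite[\S 17]{Cassels}, and $\Cl A$ is a quotient of it.

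For nonzero $m \in R$, the \defi{ray class group} $\Cl_m A$ is the group of fractional ideals of $A$ coprime to $m$, modulo the ideals $uA$ with $u \in K^\times$ satisfying
\begin{equation} \label{eqn:ray}
u \in 1+mA_{(\p)} \quad \text{for all primes $\p \mid m$ of $R$.}
\end{equation}
It is finite, by the exact sequence $(A/mA)^\times \to \Cl_m A \to \Cl A$. We also allow $K=F \times F$ and $A=R \times R$, where the same holds factor by factor.

\subsection*{Exchanging primes}

Statements like the next one are classical, and are usually obtained from Dirichlet's theorem or from a sieve. We adapt instead a standard remark about Dedekind domains, in the spirit of Claborn \cite{Claborn}: a finite class group is generated by those classes that contain infinitely many primes.

\begin{prop} \label{prop:binary}
Let $Q(x,y)=ax^2+bxy+cy^2 \in R[x,y]$ have discriminant $d=b^2-4ac$. Suppose that $ad \neq 0$, and let $n \in R$ be a nonzero multiple of $ad$. Then every class in $(R/nR)^2$ contains a pair $(x,y)$ such that $Q(x,y) \neq 0$ and $\p^2 \nmid Q(x,y)$ for all primes $\p \nmid n$.
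\end{prop}

\begin{proof}
Let $K := F[X]/(aX^2-bX+c)$ and let $\theta$ be the image of $X$, so that
\[ Q(x,y)=a\Nm_{K/F}(x+y\theta). \]
Let $A$ be the integral closure of $R$ in $K$, and put $M := R+R\theta$. For $\p \nmid n$, the element $\theta$ is integral over $R_{(\p)}$ with unit discriminant $d/a^2$, so $M_{(\p)}=A_{(\p)}$. Hence $mAM \subseteq nM$ for some positive power $m$ of $n$.

Let $\calP$ be the set of primes $\frakP \nmid n$ of $A$ of residue degree one over $R$. Call $\frakP \in \calP$ \defi{rare} if its class in $\Cl_m A$ contains only finitely many members of $\calP$. As $\Cl_m A$ is finite, there are only finitely many rare primes.

We first choose a pair $(x_0,y_0)$ in the given class, using the Chinese remainder theorem twice. Take $y_0 \neq 0$ lying in every rare prime. Then take $x_0$ congruent to $1$ modulo each prime $\p \nmid n$ that divides $y_0$. There are infinitely many such $x_0$, so we may also require $Q(x_0,y_0) \neq 0$. Then $z_0 := x_0+y_0\theta$ lies in $K^\times$ and is integral away from $n$, so
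\[ z_0A=\frakc\,\frakP_1\cdots\frakP_k \qquad (k \geq 0), \]
where the fractional ideal $\frakc$ involves only primes dividing $n$, and the primes $\frakP_i \nmid n$ may repeat. We have $y_0 \notin \frakP_i$, since otherwise $z_0 \equiv 1 \pmod{\frakP_i}$. It follows that $\theta \equiv -x_0/y_0 \pmod{\frakP_i}$, so $\frakP_i \in \calP$. It also follows that $\frakP_i$ is not rare.

We can therefore choose $\frakQ_i \in \calP$ in the ray class of $\frakP_i$, in such a way that $\frakQ_1,\dots,\frakQ_k$ lie over distinct primes $\q_1,\dots,\q_k$ of $R$. Then there is $u \in K^\times$ as in \eqref{eqn:ray} such that $z := uz_0$ satisfies
\[ zA=\frakc\,\frakQ_1\cdots\frakQ_k. \]
For $\p \mid n$ we have $z-z_0=(u-1)z_0 \in mA_{(\p)}M \subseteq nM_{(\p)}$. For $\p \nmid n$, both $z$ and $z_0$ lie in $A_{(\p)}=nM_{(\p)}$. Thus $z-z_0 \in nM$; that is, $z=x+y\theta$ with $(x,y) \in R^2$ in the given class. Taking norms gives
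\[ Q(x,y)R=a\Nm_{K/F}(\frakc)\,\q_1\cdots\q_k, \]
which is nonzero and squarefree away from $n$.
\end{proof}

\section{Basic orders over global fields} \label{sec:global}

In this section, we construct one element of $\calO$ that is $\p$-maximal at all primes at once. For characteristic $2$ and for the final corollary, recall that $\calO_\p \simeq \Ma_2(R_\p)$ for all but finitely many $\p$, namely those not dividing the discriminant of $\calO$.

\subsection*{Building a global generator}

The element can be prescribed at finitely many primes.

\begin{prop} \label{prop:generator}
Suppose that every localization $\calO_{(\p)}$ is basic. Let $\Sigma$ be a finite set of primes, and let $\gamma \in \calO$ be $\p$-maximal for all $\p \in \Sigma$. Then there is $\alpha \in \calO$ with $\disc(\alpha) \neq 0$ that is $\p$-maximal for every prime $\p$ and satisfies $\alpha \equiv \gamma \pmod{\p^2\calO}$ for $\p \in \Sigma$.
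\end{prop}

\begin{proof}
By Lemma~\ref{lem:test}(b) and the Chinese remainder theorem, the hypothesis allows us to add finitely many primes to $\Sigma$, adjusting $\gamma$ accordingly. We may also move $\gamma$ within its class modulo $\bigl(\prod_{\p \in \Sigma}\p^2\bigr)\calO$. This class is Zariski dense in $B$, because $R$ is infinite.

Suppose first that $\opchar F \neq 2$, so that $\disc$ is a quadratic form of rank $3$ on $B$. Choose $\beta \in \calO$ with $a := \disc(\beta) \neq 0$, and add the primes dividing $a$ to $\Sigma$. By Lemma~\ref{lem:test}(c), the element $\beta$ is $\p$-maximal for all $\p \notin \Sigma$. Consider the binary form
\[ Q(x,y) := \disc(x\beta+y\gamma), \]
with leading coefficient $a$. Its discriminant $d$ is a polynomial function of $\gamma$, which is not identically zero since $a \neq 0$ and $\disc$ has rank greater than $1$. After moving $\gamma$, we may assume $d \neq 0$.

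Let $n \in R$ be a nonzero square divisible by $ad$ and by every prime in $\Sigma$. Apply Proposition~\ref{prop:binary} to a class modulo $n$ in which
\[ (x,y) \equiv
\begin{cases}
(0,1) \pmod{\p^2} & \text{for $\p \in \Sigma$,} \\
(1,0) \pmod{\p^2} & \text{for $\p \mid n$ with $\p \notin \Sigma$,}
\end{cases} \]
and set $\alpha := x\beta+y\gamma$ for the resulting pair. Then $\disc(\alpha)=Q(x,y) \neq 0$. If $\p \mid n$, then $\alpha$ is congruent modulo $\p^2\calO$ to a $\p$-maximal element: to $\gamma$ if $\p \in \Sigma$, and to $\beta$ otherwise. If $\p \nmid n$, then $\p^2 \nmid \disc(\alpha)$. In both cases $\alpha$ is $\p$-maximal by Lemma~\ref{lem:test}.

Now suppose that $\opchar F=2$. Here $\disc=\trd^2$, and the Chinese remainder theorem suffices. Enlarge $\Sigma$ so that $\calO_\p \simeq \Ma_2(R_\p)$ for $\p \notin \Sigma$, and move $\gamma$ so that $t := \trd(\gamma) \neq 0$. Let $\Sigma'$ be the finite set of primes outside $\Sigma$ that divide $t$, and let $\calO^0$ be the kernel of $\trd$ on $\calO$. For $\p \in \Sigma'$, the matrix
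\[ \mu_\p := \begin{pmatrix} t & \pi \\ 1 & 0 \end{pmatrix} \in \calO_\p \]
has trace $t$, so $\mu_\p-\gamma \in (\calO^0)_\p$. The Chinese remainder theorem for the module $\calO^0$ gives $\alpha \in \gamma+\calO^0$ that is congruent modulo $\p^2$ to $\gamma$ for $\p \in \Sigma$ and to $\mu_\p$ for $\p \in \Sigma'$. Then $\nrd(\alpha)$ is a uniformizer at each $\p \in \Sigma'$, and $\disc(\alpha)=t^2$ is a unit at each $\p \notin \Sigma \cup \Sigma'$. By Lemma~\ref{lem:test}, the element $\alpha$ is $\p$-maximal for all $\p$.
\end{proof}

\subsection*{Proof of theorem}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:global}}]
Integral closure commutes with localization, so the localizations of a basic order are basic. Conversely, if every $\calO_{(\p)}$ is basic, then Proposition~\ref{prop:generator} with $\Sigma=\emptyset$ gives an integrally closed quadratic order $R[\alpha] \subseteq \calO$. This proves (a). The Bass condition can be checked on localizations, so (a) and Theorem~\ref{thm:local} give (b).
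\end{proof}

Finally, we extend \cite[Corollary 7.6]{CSV} to all global fields.

\begin{corollary} \label{cor:infinite}
If $F$ is a global field and $\calO$ is Bass, then the integrally closed quadratic orders $R[\alpha]=R \oplus R\alpha$ with $\alpha \in \calO$ fall into infinitely many isomorphism classes.
\end{corollary}

\begin{proof}
A separable quadratic extension of $F$ ramifies at only finitely many places. So it is enough to find, for each of infinitely many places $v$, such an order $R[\alpha]$ for which the reduced characteristic polynomial of $\alpha$ is separable and Eisenstein at $v$. For a nonarchimedean place $v$ with uniformizer $\pi_v$, the characteristic polynomial of
\[ \varepsilon_v := \begin{pmatrix} \pi_v & \pi_v \\ 1 & 0 \end{pmatrix} \]
has both properties.

If $R$ has infinitely many primes, let $v=\q$ be any prime with $\calO_\q \simeq \Ma_2(R_\q)$. Choose $\gamma \in \calO$ congruent to $\varepsilon_v$ modulo $\q^2$. It is $\q$-maximal by Lemma~\ref{lem:test}(c), and Proposition~\ref{prop:generator} with $\Sigma=\{\q\}$ gives the required $\alpha$.

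If $R$ has finitely many primes, let $v$ be any other nonarchimedean place at which $B$ splits. By weak approximation in the vector space $B$, there is $\alpha \in B$ arbitrarily close to $\varepsilon_v$ at $v$, and to a $\p$-maximal element of $\calO$ at each prime $\p$ of $R$. A close enough $\alpha$ lies in $\calO$, is $\p$-maximal for all $\p$, and has separable Eisenstein characteristic polynomial at $v$.
\end{proof}

\end{document}
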